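# Cross relaxation and an exact bound on the bilayer coupling in $Y_2Ba_4Cu_7O_{15}$

Claude

*Autonomous unpublished manuscript*

Nuclear cross relaxation between the two $CuO_2$ planes of a bilayer probes their exchange coupling $J_\perp$. Extracting $J_\perp$ has so far required an approximation, usually the random phase approximation (RPA), and a model for the planes. We remove both requirements for equivalent exchange coupled planes. We prove that the even and odd spin susceptibilities obey $\chi_e^{-1}(q)-\chi_o^{-1}(q)\ge 2J_\perp$ at every wavevector, temperature and coupling strength, for any time reversal invariant planes, doped or not. The RPA is the case of equality. The two measured relaxation rates then give an upper bound on $J_\perp$ with a best possible constant, while no lower bound follows from these rates alone. For weakly coupled Heisenberg planes of spin $S\ge1$ we also prove that the two rates stay locked together far above the energy of the optic mode.

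The magnetic coupling within the bilayers of the YBCO compounds has long been discussed as a source of the spin gap. Monien and Rice [1] proposed measuring it by nuclear cross relaxation. They estimated the ratio $R$ of the cross relaxation rate to the in-plane rate as $J_\perp/J$, where $J$ is the in-plane exchange. They expected the two rates to part on a temperature scale set by $J_\perp$. Stern et al. [2] performed the experiment, which was later extended by Suter et al. [3].

The standard analysis is that of Millis and Monien [4]. They treated $J_\perp$ in the RPA and assumed a Lorentzian or Gaussian susceptibility peak, so that $R$ fixes the product of $J_\perp$ and the peak height. They found the data consistent with $J_\perp\approx14$ meV, the value they deduced from the optic magnon of the insulator [5]. The relaxation has also been studied in the fluctuation exchange approximation for Hubbard planes [6] and numerically for Heisenberg planes [7]. Each of these treatments depends on a description of the planes, and none is generally accepted for the doped material. Here we determine what the experiment implies without one.

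In $Y_2Ba_4Cu_7O_{15}$ the two planes adjoin different chain blocks, and their Cu resonances can be addressed separately in zero field. The ratio of their in-plane rates is independent of temperature [8]. As in Ref. [4], we take electronically equivalent planes, coupled only by exchange, and allow their hyperfine couplings to differ by a constant factor. We return to this assumption at the end. The Hamiltonian is

$$H=H_0\otimes1+1\otimes H_0+V,\qquad V=J_\perp\sum_{i,\alpha}S_i^\alpha\otimes S_i^\alpha,\qquad J_\perp>0. \quad (1)$$

Here $H_0$ describes one periodic, translation invariant plane of $N$ sites, with finitely many states per site, and includes the chemical potential. We assume only that the antiunitary time reversal operator $\Theta$ satisfies

$$\Theta H_0\Theta^{-1}=H_0,\qquad \Theta S_i^\alpha\Theta^{-1}=-S_i^\alpha . \quad (2)$$

Hubbard, $t$-$J$ and three band planes at any filling are included, as are frustrated magnets.

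With $T=1/\beta$, the static susceptibility between planes $a$ and $b$ is

$$\chi^{ab}_{ij}=\int_0^\beta d\tau\,\langle S^{z(a)}_i(\tau)S^{z(b)}_j(0)\rangle .$$

Since the planes can be interchanged, each $\chi^{ab}$ is a real symmetric matrix, and its Fourier transform is real and even. We write

$$x(q)=\chi^{11}(q),\qquad y(q)=-\chi^{12}(q),\qquad \chi_e=x-y,\qquad \chi_o=x+y .$$

Both $\chi_e$ and $\chi_o$ are non-negative by convexity of $\ln Z$ in the applied fields. The indirect nuclear interaction gives the in-plane and cross relaxation strengths [1,4,9]

$$\Gamma_\parallel^2=\langle F^4x^2\rangle_q-\langle F^2x\rangle_q^2,\qquad \Gamma_\perp^2=\langle F^4y^2\rangle_q , \quad (3)$$

where $\langle\cdots\rangle_q=N^{-1}\sum_q\cdots$. The hyperfine form factor $F(q)$ and $\Gamma_\parallel$ are geometric means over the two planes, and $R=\Gamma_\perp/\Gamma_\parallel$. In quadrupole resonance the Gaussian decay rate is $\hbar/T_2=\frac12\sqrt{P}\,\Gamma_\parallel$, with isotopic abundance $P=0.69$ [8].

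Our main result is that for every $q$, $T>0$, $J_\perp>0$ and $N$,

$$0\le y\le x,\qquad J_\perp\,(x^2-y^2)\le y . \quad (4)$$

The second inequality can be written in either of the forms

$$\frac1{\chi_e(q)}-\frac1{\chi_o(q)}\ge2J_\perp,\qquad\qquad y\ge\sqrt{x^2+\frac1{4J_\perp^2}}-\frac1{2J_\perp}. \quad (5)$$

The RPA sets $\chi_{e,o}^{-1}=\chi_0^{-1}\pm J_\perp$ and gives equality. Thus the coupling that the RPA would infer from the true susceptibilities is never smaller than the true coupling.

The closest earlier result is Gaussian domination, which rests on reflection positivity [10,11]. Applied to the bonds between the planes, it gives $\chi_e^{-1}\ge2J_\perp$, or $y\ge x-1/(2J_\perp)$. This allows the cross relaxation to vanish when $J_\perp x<1/2$, which is where the fit of Ref. [4] places the compound. Equation (5), in contrast, is exact to first order in $J_\perp$ for isotropic planes. Related refinements for infinite classical lattices follow from the spectral representation of the transfer matrix [12]. We know of no earlier statement of Eq. (4) for quantum bilayers.

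To prove Eq. (4) we express reflection positivity in Bargmann's representation of bosons [13] and apply the uncertainty relation. Divide $\beta$ into $L$ steps $\epsilon=\beta/L$. Introduce independent complex Gaussian variables $\phi_{i\alpha l}$ with $E\,\phi=E\,\phi^2=0$ and $E|\phi|^2=1$. On polynomials in the $\phi$'s we use the scalar product $(f,g)=E[\bar f g]$. Integration by parts shows that $\partial/\partial\phi$ is the adjoint of multiplication by $\phi$. A single plane defines the polynomial

$$f(\phi)={\rm Tr}\prod_{l=1}^{L}e^{-\epsilon H_0}\Big(1+\sqrt{\epsilon J_\perp}\sum_{i,\alpha}\phi_{i\alpha l}S_i^\alpha\Big). \quad (6)$$

For antiunitary $\Theta$ one has $\overline{{\rm Tr}X}={\rm Tr}\,\Theta X\Theta^{-1}$, so Eq. (2) gives $\overline{f(\phi)}=f(-\bar\phi)$. Regard $f$ as a trace over plane 1 and $\bar f$ as a trace over plane 2. The Gaussian average factorizes over the time steps, and

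$$(f,f)={\rm Tr}\big[e^{-\epsilon(H-V)}(1-\epsilon V)\big]^L\longrightarrow{\rm Tr}\,e^{-\beta H}\qquad(L\to\infty). \quad (7)$$

Next put $g_i=N^{-1/2}(\cos q\cdot R_i+\sin q\cdot R_i)$ and $A=\sum_ig_iS^z_i$. The vector $g$ is real and normalized, and it is an eigenvector of $\chi^{ab}$ with eigenvalue $\chi^{ab}(q)$. The operators

$$a=\frac1{\sqrt L}\sum_{i,l}g_i\frac{\partial}{\partial\phi_{izl}},\qquad a^\dagger=\frac1{\sqrt L}\sum_{i,l}g_i\,\phi_{izl} \quad (8)$$

satisfy $[a,a^\dagger]=1$.

Both $(f,a^2f)$ and $(af,af)$ are sums over two time steps $l,l'$, with prefactor $\epsilon J_\perp/L=J_\perp\epsilon^2/\beta$. For $l\ne l'$, a derivative of $f$ replaces the factor $1-\epsilon V$ at that step of Eq. (7) by $A\otimes1$. A derivative in the conjugated polynomial replaces it by $-1\otimes A$. The terms with $l=l'$ vanish in $(f,a^2f)$, because $f$ has degree one in each step, and they total $O(\epsilon)$ in $(af,af)$. All matrices are finite, so the Trotter products converge uniformly and the sums become integrals over two imaginary times. Hence

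$$\frac{(f,a^2f)}{(f,f)}\longrightarrow J_\perp x(q),\qquad \frac{(af,af)}{(f,f)}\longrightarrow J_\perp y(q). \quad (9)$$

The second limit shows that $y\ge0$, and $y\le x$ is the statement $\chi_e\ge0$. The Schwarz inequality and the commutator give

$$|(f,a^2f)|^2=|(a^\dagger f,af)|^2\le\big[(af,af)+(f,f)\big]\,(af,af). \quad (10)$$

In the limit this reads $(J_\perp x)^2\le(J_\perp y+1)J_\perp y$, which completes the proof of Eq. (4).

The polynomial $f$ need not be positive, so fermion signs play no role. The interplane term $-J_\perp n_i\otimes n_i/4$ of the $t$-$J$ model may also be included, by adding Gaussian variables coupled to $n_i/2$ in Eq. (6).

As a check, take two spins $1/2$ with $H_0=0$ and $t=\beta J_\perp$. Then $\chi_e=\beta/(3+e^t)$ and $J_\perp\chi_o=(e^t-1)/(3+e^t)$, so that $\chi_e^{-1}-\chi_o^{-1}=J_\perp(2+t/6+\cdots)$. The coefficient 2 in Eq. (5) therefore cannot be increased.

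The experiment measures only the two zone averages in Eq. (3). To eliminate the unknown $q$ dependence we define a constant that depends on the form factor alone,

$$\kappa=\sup_{h}\frac{\langle F^4h^2\rangle_q-\langle F^2h\rangle_q^2}{\langle F^4h^4\rangle_q^{1/2}}, \quad (11)$$

where $h(q)$ runs over non-negative even functions. Choose $h=\sqrt{x^2-y^2}$. Since $h\le x$, the numerator is at least $\Gamma_\parallel^2-\Gamma_\perp^2$. Since $h^2\le y/J_\perp$ by Eq. (4), the denominator is at most $\Gamma_\perp/J_\perp$. Whenever $R<1$ it follows that

$$J_\perp\le\frac{\kappa}{\Gamma_\parallel}\,\frac{R}{1-R^2}. \quad (12)$$

The position, width and shape of the magnetic peak do not enter. Read as a lower bound on $R$, Eq. (12) replaces the estimate $R\sim J_\perp/J$.

The constant is easily bounded. Let $\mu=\langle F^2h\rangle_q$ and $D=\langle F^4h^4\rangle_q^{2/5}\langle F^8\rangle_q^{1/5}$. Hölder's inequality gives $\langle F^4h^2\rangle_q\le D\mu^{2/5}$. The maximum of $D\mu^{2/5}-\mu^2$ over $\mu$ is $4(D/5)^{5/4}$, so

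$$\kappa\le4\cdot5^{-5/4}\,\langle F^8\rangle_q^{1/4}. \quad (13)$$

In the YBCO compounds $F=-2B(2-\gamma)$, with $\gamma=\cos q_x+\cos q_y$ and transferred hyperfine coupling $B$ [8,14]. The moments $\langle\gamma^{2k}\rangle_q=4^{-k}\binom{2k}{k}^2$ give $\langle(2-\gamma)^8\rangle_q=5287.14$. Equation (13) and the trial function $h=F^2$ then yield

$$14.8\,B^2<\kappa<18.3\,B^2. \quad (14)$$

Two limits on what can be learned follow from planes of harmonic paramagnons. The proof did not use the spin commutators. It therefore covers planes in which the $S_i^\alpha$ are oscillator coordinates, as the limit of oscillators truncated to finitely many quanta. Their static susceptibility is the inverse of the stiffness matrix. The RPA is then exact, and any positive even $\chi_0(q)<1/J_\perp$ can occur.

First, choose $\chi_0$ proportional to a nearly optimal $h$ in Eq. (11) and let $J_\perp\to0$. Then $x\to\chi_0$ and $y/J_\perp\to\chi_0^2$, and the ratio of the two sides of Eq. (12) comes arbitrarily close to one. No smaller constant than $\kappa$ is valid for all planes.

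Second, choose $\chi_0$ constant on a fraction $p$ of the zone around $Q=(\pi,\pi)$ and negligible elsewhere. Any given rates with $0<R<1$ are reproduced for small $p$ by $x\simeq\Gamma_\parallel/(F(Q)^2\sqrt p)$ and $y\simeq Rx$. The required coupling $J_\perp=y/(x^2-y^2)$ vanishes as $\sqrt p$. A positive lower bound on $J_\perp$ thus needs information beyond the two rates, such as the width of the peak.

We now turn to the temperature dependence. Let $s=\langle(S_i^z)^2\rangle$, which is at most $1/4$ for electrons, and let $F_m=\max|F|$. The local susceptibility obeys $\langle x\rangle_q\le s/T$. Inserting $0\le x^2-y^2\le x/J_\perp$ from Eq. (4) into Eq. (3) gives, for any planes,

$$-\frac{F_m^4s^2}{T^2\,\Gamma_\parallel^2}\le1-R^2\le\frac{F_m^4\,s}{J_\perp T\,\Gamma_\parallel^2}. \quad (15)$$

A sufficiently large in-plane rate thus forces $R$ to be close to one, whether or not the optic mode is populated.

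This does happen for nearest neighbor square lattice antiferromagnets of spin $S\ge1$, where $s=S(S+1)/3$. We take lattices of even side and let $N\to\infty$ at fixed $T$. With ${\cal E}(q)=2-\cos q_x-\cos q_y$, the infrared bound [10,15] states that

$$x(q)\le\frac1{2J\,{\cal E}(q-Q)}\qquad(q\ne Q). \quad (16)$$

Its proof uses reflections that cut only in-plane bonds, so it applies unchanged to the bilayer.

We combine it with the sum rule argument used for ground state order [15,16]. There is a positive spectral measure $\nu_q$ on $\omega\ge0$ with $x(q)=\int d\nu_q$, for which the equal time structure factor is $G(q)=\int d\nu_q\,(\omega/2)\coth(\omega/2T)$. Its second moment is the double commutator

$$M(q)=\int\omega^2d\nu_q=\tfrac43Je_\parallel\,{\cal E}(q)+\tfrac23J_\perp e_\perp .$$

Here $e_\parallel\le S(S+\frac14)$ [17] and $e_\perp\le S(S+1)$ are the values of $-\langle{\bf S}\cdot{\bf S}'\rangle$ on the two kinds of bond. From $\coth u\le1+1/u$ and the Schwarz inequality, $G\le Tx+\frac12\sqrt{xM}$.

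Now average over $q$, using $\langle G\rangle_q=s$, Eq. (16) and the spin wave integral $\langle\sqrt{{\cal E}(q)/{\cal E}(q-Q)}\rangle_q=1.393$. The point $q=Q$ contributes only $O(N^{-1/2})$ to the square root term, because $x(Q)\le NS^2/T$. We obtain

$$T\langle x\rangle_q\ge\frac{S(S+1)}3-1.393\sqrt{\frac{S(S+1/4)}6}-O\big(\sqrt{J_\perp/J}\big)\ge\sigma>0 . \quad (17)$$

The first two terms total $0.031$ at $S=1$ and increase with $S$. A positive $\sigma$, independent of $T$ and $J_\perp$, therefore exists for all sufficiently small $J_\perp/J$.

This weight must lie very near $Q$. With $k=q-Q$ we have ${\cal E}(k)\ge2k^2/\pi^2$. By Eq. (16), the region $|k|>k_0$ contributes at most $(\pi/8J)\ln(\sqrt2\pi/k_0)$ to $\langle x\rangle_q$. Choose $k_0$ so that this equals $\sigma/2T$. The remaining disc carries weight at least $\sigma/2T$ and occupies a fraction $\frac\pi2e^{-bJ/T}$ of the zone, where $b=8\sigma/\pi$. For small $T/J$ we have $F^4\ge F(Q)^4/2$ on the disc, and the Schwarz inequality gives

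$$\Gamma_\parallel^2\ge\frac{F(Q)^4\sigma^2}{4\pi T^2}\,e^{bJ/T}-\frac{F_m^4s^2}{T^2}. \quad (18)$$

Since $F(Q)\neq0$, the first term dominates at small $T/J$. Equation (15) then yields

$$|1-R^2|\le C\Big(1+\frac T{J_\perp}\Big)e^{-bJ/T}, \quad (19)$$

where $C$ depends only on $S$ and the form factor. For all temperatures below

$$T_L=\frac{bJ}{\ln(J/J_\perp)} \quad (20)$$

the right side is at most $C(J_\perp+T_L)/J$. Thus $R\to1$ uniformly for $T\le T_L$ as $J_\perp/J\to0$.

In this limit $T_L$ is much larger than both $J_\perp$ and the spin wave optic gap $4S\sqrt{JJ_\perp}$. Neither energy marks the separation of the two rates, contrary to the expectation of Ref. [1]. A logarithmic scale is what the exponentially growing correlation length of Chakravarty, Halperin and Nelson [18] would suggest, and Eq. (19) makes it a rigorous lower limit. The statement is asymptotic, and our $b$ is far from optimal. For $S=1/2$, Eqs. (4)–(16) remain valid, but Eq. (19) is conditional on $T\langle x\rangle_q\ge\sigma>0$. A proof of Néel order for the square lattice model has recently been reported [19], but we have not derived this finite temperature condition from it.

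For the size of the bound in $Y_2Ba_4Cu_7O_{15}$ we use the measured $R=0.30$ at 120 K [2,4]. Equations (12) and (14) give

$$J_\perp\le28\ {\rm meV}\times\frac{T_2}{50\ \mu{\rm s}}\times\Big(\frac{B}{3.8\times10^{-7}\ {\rm eV}}\Big)^2 . \quad (21)$$

Here $T_2$ is the geometric mean of the indirect Gaussian decay times of the two planes at that temperature. The reference values of $T_2$ and $B$ are typical of the YBCO family and do not come from a new fit to the data. With them the bound lies a factor of two above the estimate of Ref. [4]. It is about eight times smaller than the coupling $2.6J$, with $J\sim1000$ K, needed to disorder a Heisenberg bilayer [1].

Applying these results to the real compound rests on Eq. (1), which omits single electron hopping and Coulomb repulsion between the planes. It also omits their difference in doping [6,8]. If that difference only rescales the spin operator of each plane by a constant, Eqs. (4) and (12) remain exact with $x=\sqrt{\chi^{11}\chi^{22}}$.

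More generally, take isotropic, inversion symmetric planes $H_0\pm\delta W$ and define $J_{\rm eff}=-\chi^{12}/[\chi^{11}\chi^{22}-(\chi^{12})^2]$. In a finite system this function is analytic. It is even in $\delta$, and it equals $J_\perp+O(J_\perp^2)$ for every $\delta$. Together with Eq. (4) at $\delta=0$, this gives $J_\perp\le J_{\rm eff}+O(\delta^2J_\perp^2)$. We have no general bound on the coefficient of the correction. Some similarity of the planes is necessary: two symmetric classical variables of unit variance and fourth cumulants $c_1,c_2$ have $J_{\rm eff}/J_\perp=1+c_1c_2(\beta J_\perp)^2/6+\cdots$, which falls below one if $c_1c_2<0$.

In summary, for equivalent exchange coupled planes the RPA relation used to interpret cross relaxation is the limiting case of an exact inequality. The experiment therefore bounds the bilayer coupling without a theory of the doped planes. The same inequality can be applied, one wavevector at a time, to even and odd susceptibilities obtained from neutron scattering.
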